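\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{defin*}{Definition}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Optimal multiplicity bounds for Schr\"odinger operators with distributional potentials on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Kokarev extended the classical eigenvalue multiplicity bounds for $(-\Delta_g+\nu)$ on a compact surface to a class of potentials containing $L^p$, $p>1$. We remove the regularity hypothesis: $\nu$ may be any distribution whose quadratic form defines a semibounded operator with discrete spectrum. We show that the largest multiplicity of the $k$th eigenvalue in this class equals the largest multiplicity for smooth potentials on the corresponding closed surface. In genus zero, together with a theorem of Chen, Long, and Zhang, this replaces the bound $2k+1$ by the sharp bound $k+1$ for $k\geqslant 2$. The main step is to prove that on a surface every multiple eigenvalue is stable, even when Arnold's transversality hypothesis fails.
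\end{abstract}

\section{Introduction and statements of results}
\subsection{Multiplicity bounds}
Let $(M,g)$ be a connected compact Riemannian surface with Euler characteristic $\chi$ and $l\geqslant 0$ boundary components, and let $\bar M$ be the closed surface obtained by attaching a disc to each of them. We write
$$
\lambda_0(g,\nu)\leqslant\lambda_1(g,\nu)\leqslant\ldots
$$
for the eigenvalues of $(-\Delta_g+\nu)$, with the Dirichlet condition when $l>0$, and $m_k(g,\nu)$ for the multiplicity of $\lambda_k(g,\nu)$. For smooth potentials the inequality
\begin{equation}
\label{old}
m_k(g,\nu)\leqslant 2(2-\chi-l)+2k+1
\end{equation}
results from the work of Cheng~\cite{Cheng}, Besson~\cite{Be}, and Nadirashvili~\cite{Na}; see~\cite{KKP} for surfaces with boundary. Kokarev~\cite[Theorem~1.2]{Ko} proved it for the class $K^{2,\delta}(M)$, $0<\delta<2$, defined by the condition
$$
\lim_{r\to 0}\,\sup_{x\in M}\int_{B(x,r)}\mathrm{dist}(x,y)^{-\delta}\abs{\nu(y)}\,d\mathit{Vol}_g(y)=0.
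$$
This class contains $L^p$ for $p>1$. His proof analyses nodal sets by means of pointwise expansions of eigenfunctions, and does not reach the endpoint $p=1$, where eigenfunctions may be unbounded.

For smooth potentials on closed surfaces more is known. Denote by $\mathfrak m_k(\bar M)$ the maximum of $m_k$ over all smooth metrics and smooth potentials on $\bar M$. Nadirashvili~\cite{Na} showed that $\mathfrak m_k$ is at most $2k+4$ for the torus, $2k+3$ for the Klein bottle, and $2k+3-2\chi(\bar M)$ when $\chi(\bar M)<0$. In the last case $\mathfrak m_1\leqslant 5-\chi(\bar M)$ by a theorem of S\'evennec~\cite{Se}. We refer to~\cite{BH} for a survey. In a recent preprint Chen, Long, and Zhang~\cite{CLZ} proved that
\begin{equation}
\label{clz}
\mathfrak m_k(\mathbb S^2)=k+1\qquad\text{for all }k\geqslant 2.
\end{equation}

Our aim is to show that neither singularities of the potential nor a boundary can increase the maximal multiplicity. Let $\Omega$ be the interior of $M$. To a real distribution $\nu$ on $\Omega$ we associate the form
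$$
Q(\varphi)=\int\abs{\nabla\varphi}^2d\mathit{Vol}_g+\langle\nu,\varphi^2\rangle,\qquad\varphi\in C_0^\infty(\Omega).
$$
\begin{defin*}
The potential $\nu$ is called {\em admissible} if $Q$ is bounded below and closable in $L^2(\Omega)$, and the self-adjoint operator $H=-\Delta_g+\nu$ defined by its closure has discrete spectrum.
\end{defin*}
These conditions say only that $Q$ defines a sequence of eigenvalues $\lambda_k(g,\nu)$. By Prop.~\ref{ground} below, on a closed surface {\em every} $\nu\in L^1+W^{-1,2}$ whose form is bounded below is admissible. On any $M$ the admissible potentials include the Kato class, and hence $K^{2,\delta}(M)$, as well as all non-negative functions in $L^1_\loc(\Omega)$ and all real multiples of the length measure of a smooth closed curve. Our main result is the following.
\begin{theorem}
\label{t1}
Let $(M,g)$ be a connected compact surface, possibly non-orientable and possibly with boundary. Then every admissible potential $\nu$ satisfies
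$$
m_k(g,\nu)\leqslant\mathfrak m_k(\bar M),\qquad k=1,2,\ldots.
$$
More precisely, for any $k$ and any smooth extension of $g$ to $\bar M$ there is a smooth potential on $\bar M$ whose $k$th eigenvalue equals $\lambda_k(g,\nu)$ and has multiplicity $m_k(g,\nu)$. The bound is optimal: for every $M$ and $k$ it is attained by some smooth metric and smooth potential on $M$.
\end{theorem}
Thus any multiplicity bound for smooth potentials on closed surfaces holds, with the same constants, for all admissible potentials. The results quoted above give the following explicit form of the theorem.
\begin{corollary}
\label{cor}
Inequality~\eqref{old} holds for every admissible potential, and in particular for every $L^1$-potential on a closed surface whose form is bounded below. Moreover:
\begin{itemize}
\item[(i)] if $\bar M$ is a sphere, then $m_k(g,\nu)\leqslant k+1$ for all $k\geqslant 2$, and this is sharp for every such $k$ and every $l\geqslant 0$;
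\item[(ii)] if $\bar M$ is a torus or a Klein bottle, then $m_k(g,\nu)$ is at most $2k+4$ or $2k+3$ respectively;
\item[(iii)] if $\chi+l<0$, then $m_k(g,\nu)\leqslant 2k+3-2(\chi+l)$ and $m_1(g,\nu)\leqslant 5-\chi-l$.
\end{itemize}
\end{corollary}
Relation~\eqref{clz} is used only for part~(i) and its analogue in Sect.~\ref{meas}. We do not compute $\mathfrak m_k(\bar M)$ for other surfaces.

\subsection{Stability of multiple eigenvalues}
From now on $(\bar M,g)$ is a connected closed surface and $\Omega\subset\bar M$ is an arbitrary connected open set, possibly $\bar M$ itself. Admissible potentials on $\Omega$ are defined as above, and we prove the upper bound in Theorem~\ref{t1} in this generality.

Let $H_n$ and $H$ be operators with admissible potentials on domains $\Omega_n$ and $\Omega$. We extend their resolvents by zero to operators on $L^2(\bar M)$. We write $H_n\to H$ if the operators have a common lower bound, and $(H_n+s)^{-1}\to(H+s)^{-1}$ in norm for some $-s$ below this bound. Theorem~\ref{t1} is derived from the following statement.
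\begin{theorem}
\label{t2}
Suppose that $H_n\to H$, and let $k\geqslant 0$ and $\varepsilon_0>0$. Then for every sufficiently large $n$ there is a function $V\in C^\infty(\bar M)$ with $\sup\abs{V}<\varepsilon_0$ such that the $k$th eigenvalues of $H_n+V$ and $H$ coincide and have the same multiplicity.
\end{theorem}
The method of restoring a multiplicity after an approximation is due to Colin de Verdi\`ere~\cite{CdV}. Its usual input is the {\em strong Arnold hypothesis}. For perturbations by potentials this means that the products $u_iu_j$, $i\leqslant j$, of basis elements of the eigenspace are linearly independent. The closest precedent for our results is~\cite[Prop.~2.2]{CLZ}. There a first-order argument of this kind reduces to the smooth spherical case both Laplacians on plane domains and $L^q$-potentials, $q>1$, on the sphere that are smooth off a finite set. On other surfaces the strong Arnold hypothesis can fail, as the identity $\cos^2x+\sin^2x=\cos^2y+\sin^2y$ on the square torus shows.

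We use the second variation of the eigenvalue instead. The main point is that, in the direction of any relation between the products $u_iu_j$, it has infinitely many positive and infinitely many negative squares. This is proved by a blow-up argument, which reduces the question to harmonic functions in the plane. The argument needs a unique continuation property. Although unique continuation fails for general $L^1$-potentials~\cite{KN}, it holds for all admissible ones.

Sect.~\ref{prem} describes admissible potentials and the local behaviour of their eigenfunctions. The second variation is studied in Sect.~\ref{second}, and Theorems~\ref{t1} and~\ref{t2} are proved in Sect.~\ref{proofs}. In Sect.~\ref{meas} we apply them to eigenvalues of measures.

\section{Preliminaries}
\label{prem}
\subsection{Background material}
We denote by $(\cdot,\cdot)$ and $\norm{\cdot}$ the scalar product and norm in $L^2(\bar M)$, by $\mathcal F$ the form domain of $H$, and by $Q$ also the closed form. Euclidean discs centred at the origin are denoted by $B_r$.

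Let $U$ be a disc or a closed surface. Trudinger's inequality~\cite{Tr} implies that for every finite $q$ the map
\begin{equation}
\label{tru}
W^{1,2}(U,\mathbb C)\ni s\longmapsto e^s\in L^q(U)
\end{equation}
is continuous and bounded on bounded sets. By the Sobolev embedding, the space $\mathcal S(U)=\bigcap_{p<2}W^{1,p}(U)$ is an algebra in which the Leibniz rule holds. It contains $e^s$ for every $s\in W^{1,2}$.

We also need a standard criterion for convergence, compare~\cite{Mo}.
\begin{lemma}
\label{mosco}
Suppose that the forms $Q_n$ of $H_n$ have a common lower bound, and that:
\begin{itemize}
\item[(a)] every $\varphi$ in some dense subspace of $\mathcal F$ belongs to $\mathcal F_n$ for large $n$, and $Q_n(\varphi)\to Q(\varphi)$;
\item[(b)] if $\norm{u_n}$ and $Q_n(u_n)$ are bounded along a subsequence, then along a further subsequence $u_n$ converges in $L^2$ to some $u\in\mathcal F$, and $Q(u)\leqslant\liminf Q_n(u_n)$.
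\end{itemize}
Then $H_n\to H$.
\end{lemma}
\begin{proof}
Fix a large $s$, and put $T_n=(H_n+s)^{-1}$ and $T=(H+s)^{-1}$. Let $y_n\to y$ weakly in $L^2$. The function $T_ny_n$ minimises $Q_n(u)+s\norm{u}^2-2(y_n,u)$, and the minimum is non-positive, so~(b) applies to these functions. By~(a), each of their limit points minimises $Q(u)+s\norm{u}^2-2(y,u)$. Hence $T_ny_n\to Ty$. The same holds along subsequences, and since $T$ is compact, $\norm{T_n-T}\to 0$.
\end{proof}

\subsection{Structure of admissible potentials}
For Euclidean domains the next lemma is due to Jaye, Maz'ya, and Verbitsky~\cite{JMV}. We give a proof that works on a surface.
\begin{lemma}
\label{ricc}
If $Q\geqslant 0$ on $C_0^\infty(\Omega)$, then $\nu=\Div\Gamma+\abs{\Gamma}^2+\mu$ for a vector field $\Gamma\in L^2_\loc(\Omega)$ and a Radon measure $\mu\geqslant 0$. Consequently,
\begin{equation}
\label{square}
Q(\varphi)=\norm{D\varphi}^2+\int\varphi^2d\mu,\qquad\text{where }D\varphi=\nabla\varphi-\varphi\Gamma.
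\end{equation}
\end{lemma}
\begin{proof}
Let $\mathcal C$ be the set of distributions $\sigma$ for which there is $\Gamma\in L^2_\loc$ such that
$$
\langle\sigma,\psi\rangle\geqslant\int(\psi\abs{\Gamma}^2-\Gamma\cdot\nabla\psi)\qquad\text{for all test functions }\psi\geqslant 0.
$$
We have to show that $\nu\in\mathcal C$. The set $\mathcal C$ is convex. The choice $\psi=\eta^2$ gives
$$
\int\eta^2\abs{\Gamma}^2\leqslant 2\langle\sigma,\eta^2\rangle+4\int\abs{\nabla\eta}^2.
$$
So along a weakly convergent net in $\mathcal C$ the fields $\Gamma$ are eventually bounded in $L^2$ on each compact set, and along a universal subnet they converge weakly on each compact set. By lower semicontinuity, $\mathcal C$ is weakly closed.

Suppose that $\nu\notin\mathcal C$. By the Hahn--Banach theorem there are a test function $\psi$ and $\delta>0$ such that $\langle\nu,\psi\rangle+\delta\leqslant\langle\sigma,\psi\rangle$ for all $\sigma\in\mathcal C$. Since $\mathcal C$ contains all non-negative measures, $\psi\geqslant 0$. Taking $\sigma=\Div\Gamma+\abs{\Gamma}^2$ with $\Gamma=\nabla\psi/(2\psi+2\varepsilon)$, we obtain
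$$
\langle\nu,\psi\rangle+\int\abs{\nabla\sqrt{\psi+\varepsilon}}^2\leqslant-\delta\qquad\text{for all }\varepsilon>0.
$$
If a test function $\eta$ equals $1$ near the support of $\psi$, then the left-hand side is $Q(\eta\sqrt{\psi+\varepsilon})-\varepsilon Q(\eta)$. For small $\varepsilon$ this contradicts $Q\geqslant 0$.
\end{proof}

Consider the following property, which every admissible potential has:
\begin{itemize}
\item[(C)] any set of test functions on which $\norm{\varphi}$ and $Q(\varphi)$ are bounded is precompact in $L^2$.
\end{itemize}
\begin{prop}
\label{ground}
Suppose that $\lambda_0=\inf\{Q(\varphi):\norm{\varphi}=1\}$ is finite.
\begin{itemize}
\item[(i)] If $\Omega=\bar M$, then {\rm (C)} holds.
\item[(ii)] If {\rm (C)} holds, then $\nu$ is admissible if and only if $\nu\in L^1_\loc+W^{-1,2}_\loc$. In this case
$$
\nu=\lambda_0+\Delta f+\abs{\nabla f}^2
$$
for a function $f\in W^{1,2}_\loc(\Omega)$ such that $h=e^f$ belongs to $\mathcal F$.
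\end{itemize}
\end{prop}
\begin{proof}
We may assume that $\lambda_0=0$, and use~\eqref{square}. For~(i), write $\Gamma$ as the sum of a bounded field and a field $\Gamma'$ of small $L^2$-norm. Then
$$
\norm{\nabla\varphi}_{L^{4/3}}\leqslant C(\norm{D\varphi}+\norm{\varphi})+\norm{\Gamma'}\norm{\varphi}_{L^4}.
$$
The last term is absorbed by the Sobolev inequality, and $W^{1,4/3}$ embeds compactly into $L^2$.

For~(ii), choose test functions $\varphi_n$ with $\norm{\varphi_n}=1$ and $Q(\varphi_n)\to 0$ that converge in $L^2$ and almost everywhere to a function $h$. Then $\nabla h=h\Gamma$, and in particular $h\in W^{1,1}_\loc$. The gradient of $\frac12\log(h^2+\varepsilon^2)$ is $h^2\Gamma/(h^2+\varepsilon^2)$. On some set of positive measure these functions stay bounded as $\varepsilon\to 0$, so by the Poincar\'e inequality and the connectedness of $\Omega$ they are bounded in $W^{1,2}_\loc$. Hence $h\ne 0$ almost everywhere, $f=\log\abs{h}\in W^{1,2}_\loc$, and $\nabla f=\Gamma$. The gradients of $h/\sqrt{h^2+\varepsilon^2}$ tend to zero in $L^2_\loc$ by dominated convergence. Thus $h$ has constant sign, and we may assume that $h=e^f$.

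Choose positive $\varepsilon_n\to 0$ with $Q(\varphi_n)/\varepsilon_n^2\to 0$, and put $\theta_n=\varepsilon_n^2/(\varphi_n^2+\varepsilon_n^2)$. Then $0<\theta_n\leqslant 1$, $\theta_n\to 0$ almost everywhere, and
$$
\abs{\nabla\theta_n}\leqslant\varepsilon_n^{-1}\abs{D\varphi_n}+2\theta_n\abs{\Gamma},\qquad\int(1-\theta_n)\,d\mu\leqslant\varepsilon_n^{-2}Q(\varphi_n).
$$
Therefore, for any test function $\eta$,
$$
\eta\theta_n\to 0\text{ in }W^{1,2},\qquad D(\eta\theta_n)\to 0\text{ in }L^2,\qquad\eta\theta_n\to\eta\text{ in }L^2(\mu).
$$
If $Q$ is closable, this forces $\int\eta^2d\mu=0$. If $\nu\in L^1_\loc+W^{-1,2}_\loc$, then $\mu$ lies in the same space, and $\int\eta\,d\mu=\lim\langle\mu,\eta\theta_n\rangle=0$. So either hypothesis gives $\mu=0$.

Conversely, if $\mu=0$, then $\nu=\Delta f+\abs{\nabla f}^2$ lies in $L^1_\loc+W^{-1,2}_\loc$. The form $Q=\norm{D\,\cdot\,}^2$ is then closable, because $D$ maps $L^2$ continuously to distributions, and the spectrum is discrete by~(C). Finally, the sequence $\varphi_n$ is Cauchy in the form norm, so $h\in\mathcal F$.
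\end{proof}

Let $\nu$ be admissible, and put $D=\nabla-\nabla f$. Approximating by test functions, we see that $\mathcal F$ is preserved by multiplication by functions from $C^\infty(\bar M)$, and that
\begin{equation}
\label{gsr}
Q(u)=\norm{Du}^2+\lambda_0\norm{u}^2,\qquad\nabla(u/h)=Du/h\qquad\text{for }u\in\mathcal F.
\end{equation}
Here we use that $1/h\in L^q_\loc$ for all finite $q$. In particular, $u/h\in\mathcal S(U)$ for every disc $U\Subset\Omega$.

\subsection{Local properties of eigenfunctions}
\label{local}
Fix an admissible potential $\nu$ and an eigenvalue $\lambda$. Let $E$ be its eigenspace and $m=\dim E$.

For any point $x_0\in\Omega$ there is a smooth function $\beta\geqslant 0$ on $\bar M$ that vanishes near $x_0$ and such that $\lambda$ is the lowest eigenvalue of $H+\beta$. Indeed, let $\beta_n\geqslant 0$ vanish near $x_0$ and be at least $n$ outside its $1/n$-neighbourhood. Since $\mathcal F$ embeds compactly into $L^2$, the lowest eigenvalue of $H+\beta_n$ tends to infinity. So we can take $\beta=t\beta_n$ for suitable $n$ and $t\in[0,1]$.

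Until the end of Sect.~\ref{second}, the symbols $f$, $h$, and $D$ refer to the potential $\nu+\beta$, which has the same form domain $\mathcal F$. Choose an isothermal coordinate $z=x+iy$ centred at $x_0$ such that $B_1\Subset\Omega$ and $\beta=0$ on $B_1$. Gradients and integrals on coordinate discs are Euclidean. By~\eqref{gsr} and conformal invariance, for $\xi,\xi'\in\mathcal F$ with $\xi'$ supported in $B_1$ we have
\begin{equation}
\label{locform}
\int_{B_1}\abs{D\xi}^2\leqslant C\norm{\xi}_{\mathcal F}^2,\qquad Q(\xi,\xi')-\lambda(\xi,\xi')=\int_{B_1}D\xi\cdot D\xi'.
\end{equation}
Let $u\in E$ and $w=u/h$. The choices $\xi'=\eta h$ and $\xi'=\eta^2u$, where $\eta\in C_0^\infty(B_1)$, give
\begin{equation}
\label{cacc}
\Div(h^2\nabla w)=0,\qquad\int\eta^2\abs{Du}^2\leqslant 4\int u^2\abs{\nabla\eta}^2.
\end{equation}
The reduction to a divergence form equation is a well-known route to unique continuation in the plane, see~\cite{Al}. We combine it with the Bers--Vekua similarity principle for $L^2$-coefficients, compare~\cite{BBC}.
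\begin{lemma}
\label{uc}
There is $N$ such that $\int_{B_r}u^2\geqslant r^N\norm{u}^2$ for all $u\in E$ and all sufficiently small $r$.
\end{lemma}
\begin{proof}
By~\eqref{cacc} there is $v\in\mathcal S(B_1)$, unique up to a constant, with $v_x=-h^2w_y$ and $v_y=h^2w_x$. The functions $\Theta=hw+iv/h$, for all $u\in E$ and all choices of $v$, form a finite-dimensional real subspace $\mathcal T\subset\mathcal S(B_1)$. Since $\bar\partial v=ih^2\bar\partial w$, they satisfy $\bar\partial\Theta=(\bar\partial f)\bar\Theta$. Thus $\bar\partial\Theta=a\Theta$ with $\abs{a}\leqslant\abs{\nabla f}$. Let $s$ be the Cauchy transform of $a$ on $B_1$, so that $\bar\partial s=a$. The norm of $s$ in $W^{1,2}(B_1)$ is bounded independently of $\Theta$. By the Leibniz rule, $\Psi=e^{-s}\Theta$ is holomorphic. In particular, a non-zero element of $\mathcal T$ cannot vanish on an open set.

If $u$ vanishes on a small disc in $B_1$, then so does $\Theta$ for a suitable choice of $v$. Hence $u=\re\Theta$ vanishes on $B_1$. Since $x_0$ was arbitrary and $\Omega$ is connected, a non-zero element of $E$ cannot vanish on an open set. As $E$ is finite-dimensional, it follows that $\norm{\Theta}_{L^2(B_1)}\geqslant c\norm{u}$.

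Let $\norm{\Theta}_{L^2(B_1)}=1$. By~\eqref{tru}, the function $\Psi$ is bounded in $L^1(B_1)$, so $\sup_{B_{3/4}}\abs{\Psi}\leqslant C$. The integral of $\abs{\Theta}$ over $B_{1/2}$ is a norm on $\mathcal T$, so~\eqref{tru} also gives $\sup_{B_{1/2}}\abs{\Psi}\geqslant c$. By the three circles theorem and the mean value inequality, $\int_{B_r}\abs{\Psi}$ is at least a fixed power of $r$ for small $r$. Using~\eqref{tru} once more, we find $N'$ such that
$$
\norm{\Theta}_{L^2(B_r)}\geqslant r^{N'}\norm{u}
$$
for small $r$, all $u\in E$, and all choices of $v$. Choose $v$ with zero mean on $B_r$. Then the Sobolev--Poincar\'e inequality and~\eqref{cacc} yield
$$
\norm{v/h}_{L^2(B_r)}\leqslant C\norm{v}_{L^4(B_r)}\leqslant C\norm{hDu}_{L^{4/3}(B_r)}\leqslant Cr^{-1}\norm{u}_{L^2(B_{2r})}.
$$
The lemma follows from the last two inequalities.
\end{proof}

\begin{lemma}
\label{blow}
There are radii $r_n\to 0$, constants $a_n>0$, and bases $u_{n,1},\ldots,u_{n,m}$ of $E$ such that for every finite $q$:
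\begin{itemize}
\item[(i)] the functions $h_n(z)=a_nh(r_nz)$ and $1/h_n$ converge to $1$ in $L^q_\loc(\mathbb R^2)$;
\item[(ii)] the functions $U_{n,i}(z)=u_{n,i}(r_nz)$ converge in $L^q(B_1)$ to linearly independent harmonic functions $P_i$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $d(r)$ be the determinant of the form $\int_{B_r}u^2$ in a fixed basis of $E$. By Lemma~\ref{uc} it is at least a power of $r$, so $d(2r_n)\leqslant Cd(r_n)$ along some sequence $r_n\to 0$. The eigenvalues of the form for $2r_n$ relative to the form for $r_n$ are at least $1$, and their product is at most $C$. Hence
\begin{equation}
\label{doub}
\int_{B_{2r_n}}u^2\leqslant C\int_{B_{r_n}}u^2\qquad\text{for all }u\in E.
\end{equation}
Choose $a_n$ so that $\log h_n$ has zero mean on $B_1$. For each $\rho$ the integral of $\abs{\nabla f}^2$ over $B_{\rho r_n}$ tends to zero. So $\log h_n\to 0$ in $W^{1,2}_\loc(\mathbb R^2)$, and~(i) follows from~\eqref{tru}.

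Choose the bases so that the functions $U_{n,i}$ are orthonormal in $L^2(B_1)$, and put $w_{n,i}=U_{n,i}/h_n$. By~\eqref{cacc} and~\eqref{doub}, both $h_nw_{n,i}$ and $h_n\nabla w_{n,i}$ are bounded in $L^2(B_1)$. Thus $w_{n,i}$ is bounded in $W^{1,p}(B_1)$ for every $p<2$. Along a subsequence, $w_{n,i}$ and $U_{n,i}$ converge in every $L^q(B_1)$ to functions $P_i$, which are orthonormal. Passing to the limit in the equation $\Div(h_n^2\nabla w_{n,i})=0$ shows that they are harmonic.
\end{proof}

\section{Second variation of a multiple eigenvalue}
\label{second}
Let $\Pi$ be the orthogonal projection onto $E$, and put $R=(H-\lambda+\Pi)^{-1}$. This operator is the identity on $E$, and is bounded from the dual space $\mathcal F^*$ to $\mathcal F$. For $V\in C_0^\infty(\Omega)$ we define
$$
\mathcal A(V)=\Pi V\Pi,\qquad\mathcal B(V)=\Pi VRV\Pi.
$$
Both are viewed as elements of the space $\Sym(E)$ of symmetric operators on $E$, with the trace scalar product. Let $\mathcal K$ be the kernel of the linear map $\mathcal A$, and let $\mathcal R$ be the orthogonal complement of its image. In an orthonormal basis $u_i$ of $E$, the space $\mathcal R$ consists of the {\em relations}, that is, symmetric matrices $c$ with $\sum c_{ij}u_iu_j=0$. In the same basis,
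$$
\langle c,\mathcal B(V)\rangle=\sum c_{ij}\,(R(Vu_i),Vu_j).
$$
A quadratic form is said to have {\em infinite positive index} if it is positive definite on subspaces of arbitrarily large dimension. This property passes to subspaces of finite codimension.
\begin{prop}
\label{index}
For every non-zero $c\in\mathcal R$ the form $\langle c,\mathcal B(\cdot)\rangle$ has infinite positive index on $\mathcal K$.
\end{prop}
We first treat the model problem in the plane.
\begin{lemma}
\label{model}
Let $P_1,\ldots,P_m$ be linearly independent real harmonic functions on $B_1$, and let $c\ne 0$ be a real symmetric matrix with $\sum c_{ij}P_iP_j=0$. Put $S(z,z')=\sum c_{ij}P_i(z)P_j(z')$. Then the form
$$
I(\omega)=-\iint\log\abs{z-z'}\,S(z,z')\,\omega(z)\omega(z')
$$
has infinite positive index on $C_0^\infty(B_1)$.
\end{lemma}
\begin{proof}
Expand $S$ in a power series. As it is harmonic in each variable, it contains only the monomials $z^az'^b$, their conjugates, and the mixed monomials $z^a\bar z'^b$ and $\bar z^bz'^a$ with $a,b\geqslant 1$. By symmetry the last two have the same coefficient. The coefficient of $z^a\bar z^b$ in $S(z,z)=0$ is twice this number, so no mixed monomials occur. Hence $S=\re G$, where $G(z,z')$ is holomorphic, symmetric, and not identically zero, with $G(0,0)=0$. Since $\re G(z,z)=0$, the function $G$ vanishes on the diagonal. By symmetry it does so to an even order. Thus
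$$
G=(z-z')^{2j}G_1,\qquad j\geqslant 1,
$$
where $G_1$ is holomorphic and $\alpha=G_1(z_0,z_0)\ne 0$ for some $z_0\in B_1$.

Consider the convolution kernel $K(z)=-\log\abs{z}\,\re(\alpha z^{2j})$. Away from the origin the Fourier transform of $-\log\abs{z}$ is $2\pi\abs{\xi}^{-2}$. Writing $\xi=\xi_1+i\xi_2$ and differentiating, we obtain
$$
\hat K(\xi)=2\pi(-4)^j(2j)!\,\re(\alpha\xi^{2j})\,\abs{\xi}^{-4j-2},\qquad\xi\ne 0.
$$
Since $j\geqslant 1$, this function is positive on a non-empty open cone that is symmetric about the origin. The form with kernel $K(z-z')$ is therefore positive definite on the real Schwartz functions whose Fourier transforms have compact support in this cone. This form is continuous on the Schwartz space. So for any $N$ it is positive definite on some subspace $\mathcal W\subset C_0^\infty(\mathbb R^2)$ of dimension $N+m$.

For $\omega\in\mathcal W$ and small $\delta>0$ put $\omega_\delta(z)=\delta^{-2}\omega((z-z_0)/\delta)$. Impose the $m$ conditions $\int\omega_\delta P_i=0$. They remove the term containing $\log\delta$ after the change of variables, and we get
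$$
\delta^{-2j}I(\omega_\delta)=-\iint\log\abs{z-z'}\,\delta^{-2j}S(z_0+\delta z,z_0+\delta z')\,\omega(z)\omega(z').
$$
As $\delta\to 0$, the form on the right converges on all of $\mathcal W$ to the form with kernel $K(z-z')$. Hence $I$ is positive definite on a space of dimension at least $N$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{index}]
We use the notation of Lemma~\ref{blow}. Write the tensor $\sum c_{ij}u_i\otimes u_j$ as $\kappa_n\sum c^n_{ij}u_{n,i}\otimes u_{n,j}$, where $\kappa_n>0$ and the symmetric matrix $c^n$ has unit norm. We may assume that $c^n\to c^0$. Then $c^0\ne 0$ and $\sum c^0_{ij}P_iP_j=0$. Let $I$ be the form of Lemma~\ref{model} for $c^0$. Given $N$, choose a subspace $\mathcal W\subset C_0^\infty(B_1)$ of dimension $N+m^2+m$ on which $I$ is positive definite.

To $\omega\in\mathcal W$ we associate the potential $V=V_n(\omega)$ defined by
$$
V\,d\mathit{Vol}_g=r_n^{-2}\omega(z/r_n)\,dxdy.
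$$
Let $\mathcal W_n\subset\mathcal W$ be the subspace on which
\begin{equation}
\label{cond}
(Vu,u')=0\quad\text{and}\quad(Vu,h)=0\qquad\text{for all }u,u'\in E.
\end{equation}
Its dimension is at least $N$, and $V_n$ maps it injectively to $\mathcal K$. We claim that if $\omega_n\in\mathcal W_n$ converge to $\omega$ along a subsequence, then along this subsequence
\begin{equation}
\label{claim}
\kappa_n^{-1}\langle c,\mathcal B(V_n(\omega_n))\rangle\longrightarrow I(\omega)/2\pi.
\end{equation}
The unit sphere of $\mathcal W$ is compact, so~\eqref{claim} implies that $\langle c,\mathcal B(\cdot)\rangle$ is positive definite on $V_n(\mathcal W_n)$ for large $n$. Thus it remains to prove the claim.

Put $y_{n,i}=V_n(\omega_n)u_{n,i}$ and $\rho_{n,i}=\omega_nU_{n,i}h_n$. The functions $\rho_{n,i}$ have zero integral by~\eqref{cond}, and they converge to $\omega P_i$ in $L^2(B_1)$. For $\xi\in\mathcal F$ the function $\zeta(z)=\xi(r_nz)/h_n(z)$ satisfies
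\begin{equation}
\label{resc}
\int_{B_{1/r_n}}h_n^2\abs{\nabla\zeta}^2\leqslant C\norm{\xi}^2_{\mathcal F},\qquad(y_{n,i},\xi)=\int\rho_{n,i}\,\zeta,
\end{equation}
by~\eqref{gsr} and~\eqref{locform}. In the last integral we may subtract from $\zeta$ its mean on $B_1$. The Sobolev--Poincar\'e and H\"older inequalities then give
$$
\abs{(y_{n,i},\xi)}\leqslant C\norm{\nabla\zeta}_{L^{4/3}(B_1)}\leqslant C\norm{\xi}_{\mathcal F}.
$$
So the functions $y_{n,i}$ are bounded in $\mathcal F^*$.

Fix $i$. The functions $\xi_n=Ry_{n,i}$ are bounded in $\mathcal F$. Since $y_{n,i}\perp E$, they solve $(H-\lambda)\xi_n=y_{n,i}$. Let $\zeta_n$ be the function $\xi_n(r_nz)/h_n(z)$ minus its mean on $B_1$. Using~\eqref{locform} with $\xi'=a_nh\,\eta(z/r_n)$, where $\eta\in C_0^\infty(B_{1/r_n})$, we obtain
$$
-\Div(h_n^2\nabla\zeta_n)=\rho_{n,i}\qquad\text{on }B_{1/r_n}.
$$
By~\eqref{resc} and Lemma~\ref{blow}(i), any subsequence of $\zeta_n$ has a further subsequence converging weakly in $W^{1,4/3}_\loc(\mathbb R^2)$, and strongly in $L^2_\loc$, to a function $\zeta_\infty$. The fields $h_n\nabla\zeta_n$ then converge to $\nabla\zeta_\infty$ weakly in $L^2_\loc$. Hence
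$$
\nabla\zeta_\infty\in L^2(\mathbb R^2),\qquad-\Delta\zeta_\infty=\omega P_i.
$$
The function $\omega P_i$ has zero integral, so its logarithmic potential also has gradient in $L^2(\mathbb R^2)$. An entire harmonic function with gradient in $L^2$ is constant, so this potential differs from $\zeta_\infty$ by a constant. Consequently,
$$
(Ry_{n,i},y_{n,j})=\int\rho_{n,j}\,\zeta_n\longrightarrow-\frac1{2\pi}\iint\log\abs{z-z'}\,(\omega P_i)(z)\,(\omega P_j)(z').
$$
Multiplying by $c^n_{ij}$ and summing, we arrive at~\eqref{claim}.
\end{proof}

\section{The proofs}
\label{proofs}
\subsection{Proof of Theorem~\ref{t2}}
The following lemma is a version of a result on quadratic maps from control theory, see Agrachev and Sachkov~\cite[Ch.~20]{AS}. We write $b(x,y)$ for the symmetric bilinear map associated with a quadratic map $b$.
\begin{lemma}
\label{quad}
Let $b:\mathcal K\to\mathbb R^d$ be a quadratic map on a real vector space. Suppose that $\langle c,b(\cdot)\rangle$ has infinite positive index for every $c\ne 0$. Then there is $x\in\mathcal K$ such that $b(x)=0$ and the linear map $b(x,\cdot)$ is surjective.
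\end{lemma}
\begin{proof}
We first show that $b(\mathcal K)$ is dense. By compactness of the unit sphere in $\mathbb R^d$, there are $\gamma>0$ and a finite-dimensional subspace $X\subset\mathcal K$, endowed with a Euclidean norm, with the following property: for each unit vector $c$ we have $\langle c,b(y)\rangle\geqslant\gamma\abs{y}^2$ on some $(d+1)$-dimensional subspace of $X$.

Given $e\in\mathbb R^d$ and $\delta>0$, let $x$ minimise $\abs{b(x)-e}^2+\delta\abs{x}^2$ on $X$, and put $c=e-b(x)$. There is a unit vector $y\in X$ with $b(x,y)=0$ and $\langle c,b(y)\rangle\geqslant\gamma\abs{c}$. The second derivative of the minimised function in the direction $y$ is $2\delta-4\langle c,b(y)\rangle$. It is non-negative, so $\abs{c}\leqslant\delta/(2\gamma)$. This proves density.

The same argument applies to every subspace of finite codimension. So we can choose $x_0,\ldots,x_d$ successively, with $b(x_i,x_j)=0$ for $i\ne j$, such that the points $b(x_i)$ are the vertices of a simplex containing the origin in its interior. Write $\sum t_ib(x_i)=0$ with $t_i>0$, and put $x=\sum\sqrt{t_i}\,x_i$. Then $b(x)=0$, and the vectors $b(x,x_i)=\sqrt{t_i}\,b(x_i)$ span $\mathbb R^d$.
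\end{proof}

We turn to the theorem. Let $\lambda$ be the $k$th eigenvalue of $H$, and keep the notation of Sect.~\ref{second}. Put $T=(H+s)^{-1}$ and $T_n=(H_n+s)^{-1}$. The operator $1+T(\Pi-\lambda-s)$ on $L^2(\bar M)$ is injective and is a compact perturbation of the identity, so it is invertible. Hence, for large $n$ and small $\sup\abs{V}$, we can define
$$
R_n(V)=\bigl(1+T_n(\Pi+V-\lambda-s)\bigr)^{-1}T_n,\qquad F_n(V)=\Pi-\Pi R_n(V)\Pi\in\Sym(E).
$$
Define $R(V)$ and $F(V)$ in the same way with $T$ in place of $T_n$. Then $F_n\to F$ uniformly for small $V$. We have $R(V)=(1+RV)^{-1}R$ and $R\Pi=\Pi$, so the Neumann series gives
\begin{equation}
\label{exp}
F(V)=\mathcal A(V)-\mathcal B(V)+O(\sup\abs{V}^3).
\end{equation}

We now find a small zero of $F_n$. Let $b:\mathcal K\to\mathcal R$ be the composition of $\mathcal B$ with the orthogonal projection onto $\mathcal R$. By Prop.~\ref{index} and Lemma~\ref{quad}, there are $V_0\in\mathcal K$ and a subspace $\mathcal Y\subset\mathcal K$ such that $b(V_0)=0$ and $b(V_0,\cdot):\mathcal Y\to\mathcal R$ is an isomorphism. If $\mathcal R=0$, we take $V_0=0$ and $\mathcal Y=0$. Let $\mathcal Z$ be a complement of $\mathcal K$ in $C_0^\infty(\Omega)$, so that $\mathcal A:\mathcal Z\to\mathcal R^\perp$ is an isomorphism. Consider the map
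$$
\Phi:\mathcal Y\times\mathcal Z\to\Sym(E),\qquad\Phi(Y,Z)=\mathcal A(Z)-\mathcal B(V_0+Y).
$$
It vanishes at the point $(0,Z_0)$ determined by $\mathcal A(Z_0)=\mathcal B(V_0)$, and its differential there is an isomorphism. By degree theory there is a closed ball around this point on which every continuous map sufficiently close to $\Phi$ has a zero. By~\eqref{exp}, on this ball
$$
\varepsilon^{-2}F\bigl(\varepsilon(V_0+Y)+\varepsilon^2Z\bigr)=\Phi(Y,Z)+O(\varepsilon).
$$
Fix a small $\varepsilon$. Then for all large $n$ we obtain a potential $V=\varepsilon(V_0+Y)+\varepsilon^2Z$ with $F_n(V)=0$, and $\sup\abs{V}\leqslant C\varepsilon$ with $C$ independent of $\varepsilon$ and $n$.

For $u\in E$ put $\xi=R_n(V)u$. The equation $F_n(V)=0$ says that $\Pi\xi=u$. Therefore
$$
\xi=T_n\bigl(u-(\Pi+V-\lambda-s)\xi\bigr)=T_n(\lambda+s-V)\xi,
$$
that is, $(H_n+V)\xi=\lambda\xi$. So $\lambda$ is an eigenvalue of $H_n+V$ of multiplicity at least $m$.

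Suppose that $\lambda$ occupies the positions $p,\ldots,p+m-1$ in the spectrum of $H$. The eigenvalues of $H_n$ converge to those of $H$, and adding $V$ moves each of them by at most $C\varepsilon$. For small $\varepsilon$ and large $n$, the eigenvalues of $H_n+V$ with index less than $p$ are thus smaller than $\lambda$, and those with index at least $p+m$ are greater. Hence $\lambda$ occupies exactly the same positions in the spectrum of $H_n+V$.\qed

\subsection{Proof of Theorem~\ref{t1}}
We apply Theorem~\ref{t2} three times. In the first two steps we subtract a constant from the potential and write $\nu=\Delta f+\abs{\nabla f}^2$ with $h=e^f\in\mathcal F$, as in Prop.~\ref{ground}.

\smallskip
\noindent
{\em Step~1: removing the boundary.} Suppose that $\Omega\ne\bar M$. Choose smooth functions $\alpha_n,\beta_n:\bar M\to[0,1]$ with $\alpha_n^2+\beta_n^2=1$ and $\alpha_n\in C_0^\infty(\Omega)$, such that $\alpha_n=1$ near any given compact subset of $\Omega$ for large $n$. Let $f_n\in W^{1,2}(\bar M)$ agree with $f$ near the support of $\alpha_n$, and put
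$$
\nu_n=\Delta f_n+\abs{\nabla f_n}^2+\abs{\nabla\alpha_n}^2+\abs{\nabla\beta_n}^2+n\beta_n^2.
$$
With $D_n=\nabla-\nabla f_n$, for $\varphi\in C^\infty(\bar M)$ we have
$$
Q_n(\varphi)=\norm{D_n(\alpha_n\varphi)}^2+\norm{D_n(\beta_n\varphi)}^2+n\norm{\beta_n\varphi}^2\geqslant Q(\alpha_n\varphi)+n\norm{\varphi-\alpha_n\varphi}^2.
$$
In particular, $\nu_n$ is admissible on $\bar M$ by Prop.~\ref{ground}. The inequality extends to $\mathcal F_n$. Since $\mathcal F$ embeds compactly into $L^2$ and $Q$ is lower semicontinuous, it gives condition~(b) of Lemma~\ref{mosco}. Condition~(a) holds because $Q_n(\varphi)=Q(\varphi)$ for $\varphi\in C_0^\infty(\Omega)$ and large $n$. Theorem~\ref{t2} now provides an admissible potential $\nu_n+V$ on $\bar M$ with the same $k$th eigenvalue and multiplicity as $\nu$.

\smallskip
\noindent
{\em Step~2: smoothing the potential.} By Step~1 we may assume that $\Omega=\bar M$. Let $f_n$ be smooth functions converging to $f$ in $W^{1,2}$, and put $\nu_n=\Delta f_n+\abs{\nabla f_n}^2$. Then $Q_n(u)=\norm{\nabla u-u\nabla f_n}^2$, and condition~(a) holds on $C^\infty(\bar M)$.

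Let $u_n$ be as in~(b), and put $w_n=e^{-f_n}u_n$, so that $Q_n(u_n)=\norm{e^{f_n}\nabla w_n}^2$. By~\eqref{tru}, the functions $w_n$ are bounded in $W^{1,p}$ for every $p<2$. Along a subsequence they converge to a function $w$ in every $L^q$. Hence $u_n\to hw$ in $L^2$, and $e^{f_n}\nabla w_n\to h\nabla w$ weakly in $L^2$. To verify~(b), it remains to show that $hw\in\mathcal F$; then $Q(hw)=\norm{h\nabla w}^2$ by~\eqref{gsr}.

Since $hC^\infty(\bar M)\subset\mathcal F$, it suffices to approximate $w$ by smooth functions in the norm $\norm{hw}+\norm{h\nabla w}$. By a partition of unity we may assume that $w$ is supported in a coordinate disc. We extend $f$ from this disc to a function in $W^{1,2}(\mathbb R^2)$. The Dirichlet integral is scale invariant, so~\eqref{tru} shows that the product of the averages of $h^2$ and $h^{-2}$ over a disc is bounded uniformly over all discs. By Muckenhoupt's theorem~\cite{Mu}, this condition implies that the Hardy--Littlewood maximal operator is bounded on $L^2(h^2dxdy)$. The mollifications of $w$ and $\nabla w$ converge almost everywhere and are dominated by multiples of the maximal functions. Hence they converge in $L^2(h^2dxdy)$, as required.

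Thus $H_n\to H$, and Theorem~\ref{t2} gives a smooth potential on $\bar M$ with the same $k$th eigenvalue and multiplicity. In particular, $m_k(g,\nu)\leqslant\mathfrak m_k(\bar M)$.

\smallskip
\noindent
{\em Step~3: optimality.} Take a smooth metric and a smooth potential on $\bar M$ with $m_k=\mathfrak m_k(\bar M)$. Let $\Omega_n$ be the complement of $l$ closed discs of radius $1/n$ with fixed distinct centres, and let $H_n$ be the corresponding Dirichlet operator. Smooth functions vanishing near the centres are dense in $W^{1,2}(\bar M)$, which gives~(a). Condition~(b) follows from the Rellich theorem. For large $n$ the closure of $\Omega_n$ is diffeomorphic to $M$, and by Theorem~\ref{t2} it carries a smooth potential with $m_k=\mathfrak m_k(\bar M)$.\qed

\section{Eigenvalues of measures and singular surfaces}
\label{meas}
Let $\mu\ne 0$ be a Radon measure on the interior $\Omega$ of $M$. Suppose that the identity map on test functions extends to a compact operator $W_0^{1,2}(\Omega)\to L^2(\mu)$. Then the problem $-\Delta_gu=\lambda u\mu$ on $W_0^{1,2}(\Omega)$ has discrete eigenvalues $\lambda_k(g,\mu)$, numbered from zero, with multiplicities $m_k(g,\mu)$. The analogue of~\eqref{old} for them is proved in~\cite[Theorem~5.1]{Ko} when $\mu$ is absolutely continuous and $\mu(B(x,r))\leqslant Cr^\delta$. Neither of these two hypotheses is needed.
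\begin{theorem}
For every measure $\mu$ as above, $m_k(g,\mu)\leqslant\mathfrak m_k(\bar M)$ for $k=1,2,\ldots$.
\end{theorem}
\begin{proof}
By compactness, for each $\varepsilon>0$ there is $C_\varepsilon$ such that
$$
\int\varphi^2d\mu\leqslant\varepsilon\norm{\nabla\varphi}^2+C_\varepsilon\norm{\varphi}^2
$$
for all test functions. So the potential $\nu=-\lambda_k(g,\mu)\,\mu$ is admissible, with form domain $W_0^{1,2}(\Omega)$. The kernel of its form is the eigenspace of $\lambda_k(g,\mu)$. The negative index of the form is the number of eigenvalues $\lambda_j(g,\mu)$ below $\lambda_k(g,\mu)$. Hence $\lambda_k(g,\nu)=0$ and $m_k(g,\nu)=m_k(g,\mu)$, and Theorem~\ref{t1} applies.
\end{proof}
As explained in~\cite[Sect.~5]{Ko}, this setting includes the Laplacians of metrics with conical singularities, and of Alexandrov surfaces of bounded integral curvature without cusps. By~\eqref{clz}, on any such surface homeomorphic to the sphere the $k$th eigenvalue has multiplicity at most $k+1$ for $k\geqslant 2$.

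\end{document}
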